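# (4,0) Supergravity-Scalar Multiplet Systems: A Coupling Criterion and the Fourth Multiplet

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which off-shell (4,0) σ-models can be coupled to (4,0) supergravity when the gauged SU(2) is allowed to act on the spin-0 fields. A coupling exists if and only if the target carries a closed invariant one-form obeying three conditions. The action is given to all orders in the fermions. For positive metrics we then find that the SM-IV multiplet, left open by Dhanawittayapol, Gates and Rana, cannot be coupled by itself. It does couple together with one SM-III multiplet, in exactly one two-parameter family of models. Without torsion, the criterion selects hyperkähler cones. Weyl invariance is possible only when all spin-0 fields are SU(2) singlets.

## (I.) Introduction

A rigid symmetry need not have a local extension, and the obstruction can separate theories that look alike in flat space. The four minimal (4,0) scalar multiplets of Gates and Rana [1] are a natural test. They have the same number of fields and differ in how those fields transform under the SU(2) gauged by (4,0) supergravity.

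Nishino [2] observed that a minimal SU(2) coupling of the scalars calls for a Brans–Dicke term. Dhanawittayapol, Gates and Rana [3] constructed the local actions for the free SM-I, SM-II and SM-III multiplets and found such terms in the last two. They inferred an "SU(2) singlet rule" for conformal couplings. They left SM-IV open.

Non-linear (4,0) models were coupled to conformal supergravity by Bergshoeff and Sezgin [4], and the resulting quaternionic geometry was developed by Howe, Opfermann and Papadopoulos [5]. Those models do not gauge an isometry of the target. Later work treated (4,4) matter couplings [6] and conformal (p,q) supergeometry [7]. Obstructions to supergravity couplings in other settings were studied through supercurrent multiplets [8]. We know of no earlier criterion covering interacting (4,0) scalars charged under the SU(2), and of no local action with charged SM-IV scalars.

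Both are provided here. The criterion is stated in section III and proved in sections IV and V. It holds for any number of multiplets, any metric and torsion, and linear or non-linear SU(2) actions. Section VI solves it for the minimal multiplets and for all torsion-free targets, and proves the singlet rule. We borrow three tools: the rigid geometry of [9], the gauging of Wess–Zumino terms [10], and the construction of actions from closed superforms [11].

## (II.) The Varieties of Off-Shell (4,0) σ-Model

Let $q_a=(1,q_r)$ be the quaternion units, with $a=0,\dots,3$ and $r=1,2,3$. We write four-component objects as quaternions, $\lambda=\lambda^aq_a$, and a dot denotes the Euclidean product. Repeated indices are summed.

A rigid off-shell (4,0) σ-model [9] has a connected target $M$ with metric $g$, closed three-form $H$ and three tensors $I_r$. Define a connection with torsion $H$ from the Levi-Civita connection $\nabla^g$ by

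$$g(W,\hat\nabla_UV)=g(W,\nabla^g_UV)+\tfrac12H(U,V,W).$$

The conditions on the $I_r$ are

$$I_rI_s+I_sI_r=-2\delta_{rs},\qquad I_r^T=-I_r,\qquad \hat\nabla I_r=0,\tag{1}$$

together with integrability of $I_n=n^rI_r$ for every unit vector $n$. The superfield $X$ takes values in $M$ and obeys

$$\lambda^aD_aX=\gamma_\lambda\psi,\qquad \gamma_\lambda\equiv\lambda^0+\lambda^rI_r,\qquad \gamma_\lambda^T\gamma_\lambda=\lambda\cdot\lambda .\tag{2}$$

The product $I_1I_2I_3$ is symmetric, squares to one and commutes with each $I_r$. It therefore gives an orthogonal, $\hat\nabla$-parallel splitting $TM=T_L\oplus T_R$ with

$$\gamma_{q_r\lambda}=I_r\gamma_\lambda\ \text{ on }T_L,\qquad \gamma_{q_r\lambda}=\gamma_\lambda I_r\ \text{ on }T_R .\tag{3}$$

We denote the projector onto $T_L$ by $\Pi$.

Let SU(2) act on $\lambda$ by left multiplication. Let it act on $M$, preserving $g$ and $H$, with generators obeying $[k_r,k_s]=-2\epsilon_{rst}k_t$. We write ${\cal L}_r$ and $\iota_r$ for the Lie derivative and contraction along $k_r$, and $k_r^\flat=g(k_r,\cdot)$. The constraint (2) is covariant precisely when ${\cal L}_r\gamma_\lambda=\gamma_\lambda I_r-\gamma_{q_r\lambda}$, that is,

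$${\cal L}_rI_s=[I_s,I_r\Pi]=-2\epsilon_{rst}I_t\Pi .\tag{4}$$

We assume (4) throughout. Objects obeying ${\cal L}_ru_s=-2\epsilon_{rst}u_t$ will be called triplets.

The minimal multiplets are the four linear solutions on $\mathbb H$.

| Multiplet | Type | $I_rV$ | $k_r$ | Bosons | Fermions |
|---|---|---|---|---|---|
| SM-I | $T_R$ | $Vq_r$ | $0$ | singlets | doublet |
| SM-II | $T_L$ | $q_rV$ | $q_rX-Xq_r$ | $1+3$ | doublet |
| SM-III | $T_L$ | $q_rV$ | $q_rX$ | doublet | singlets |
| SM-IV | $T_R$ | $Vq_r$ | $q_rX$ | doublet | $1+3$ |

**Table I**

## (III.) (4,0) Supergravity and the Coupling Criterion

We use the supergeometry of [3], eq. (16), written with forms in a real basis. The supervielbein consists of two light-cone forms $e^\pm$ and four spinorial forms $\lambda^a$. Signs follow the total degree, so $e^\pm$, $d$ and fermion fields are odd, while $\lambda^a$ is even. Conjugation is taken to preserve the order of factors, which removes all factors of $i$. The torsion constraints are

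$$\begin{aligned}
De^+&\equiv de^++2\omega e^+=-\lambda\cdot\lambda,\qquad De^-\equiv de^--2\omega e^-=0,\\
D\lambda&\equiv d\lambda+(\omega+A^rq_r)\lambda=e^+e^-\Sigma .
\end{aligned}\tag{5}$$

On tensor superfields, $D=Q+e^+\nabla_++e^-\nabla_-$ with $Q=\lambda^a\nabla_a$. The curvatures are ${\cal F}^0=d\omega$ and ${\cal F}^r=dA^r+\epsilon_{rst}A^sA^t$. Since the four vectors $q_a\lambda$ are orthogonal and of equal length,

$$(q_a\lambda\cdot\Sigma)\,q_a\lambda=(\lambda\cdot\lambda)\,\Sigma .\tag{6}$$

The Bianchi identity $D^2\lambda={\cal F}^aq_a\lambda$ is then solved by

$${\cal F}^a=-e^-(q_a\lambda\cdot\Sigma)+e^+e^-F^a,\qquad Q\Sigma=F^aq_a\lambda .\tag{7}$$

Here $F^0\equiv{\cal R}$ is the world sheet curvature and $F^r$ is the SU(2) field strength.

The local form of (2) is

$$DX\equiv dX+A^rk_r=Y+e^+\nabla_+X+e^-\nabla_-X,\qquad Y=\lambda^aY_a=\gamma_\lambda\psi .\tag{8}$$

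By (5) and (7), $\nabla_a$ and $\nabla_+$ obey the flat algebra. Thus (8) has the same integrability conditions as (2) and defines an off-shell multiplet. Every target of section II, including SM-IV, therefore has local transformation laws. The question is whether it has an action.

The component fields are $X$, $\psi$, $e^\pm$, $A^r$ and the gravitino one-form $\chi$. Their transformation laws are collected in the appendix. By a *coupling* we mean an action $S=S_{\rm rigid}+\int d^2\sigma\,L'$ with two properties.

1. $S$ is invariant under coordinate, local Lorentz, local SU(2) and local supersymmetry transformations.
2. $L'$ is globally defined on $M$ and vanishes for flat $e^\pm$ and $\chi=A=0$. It is smooth in $X$ and $e^\pm$, and polynomial in the other fields and in all derivatives.

Our main result is the following.

**Coupling criterion.** *A coupling exists if and only if $M$ carries a closed SU(2)-invariant one-form $\varphi$ such that, with*

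$$u_r\equiv k_r^\flat+\varphi\circ I_r,\tag{9}$$

*one has*

$$\text{(a)}\ \ \varphi|_{T_R}=0,\qquad \text{(b)}\ \ du_r+\iota_rH=0,\qquad \text{(c)}\ \ u_r(k_s)+u_s(k_r)=0 .\tag{10}$$

*For each such $\varphi$, the action (18) below is a coupling. The two-derivative bosonic part of any coupling is (19) for some such $\varphi$, up to a total derivative.*

Conditions (b) and (c) are the known conditions for gauging a Wess–Zumino term [10]. The new content is (9) together with (a). Local supersymmetry ties all three gauging forms $u_r$ to one form $\varphi$, which is locally the gradient of the dilaton.

We record two facts for later use. First, set $u_0=v_0=\varphi$ and $v_r=u_r-k_r^\flat$. Then (9) and (10a) together are equivalent to

$$v_a\circ\gamma_\lambda=\varphi\circ\gamma_{q_a\lambda}\qquad\text{for all }\lambda .\tag{11}$$

Indeed, $\lambda=1$ gives (9). By (3), the remaining equations hold identically on $T_L$. On $T_R$ they read $\varphi\circ[I_r,I_s]=0$, which is (10a).

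Second, a closed invariant $\varphi$ obeys $\varphi(k_r)=0$. This follows because $d(\varphi(k_r))={\cal L}_r\varphi=0$, and a constant triplet vanishes.

## (IV.) Superspace Construction of the Action

Suppose that $\varphi$ satisfies the criterion. By (4) and (10a), $u_r$ is a triplet. Consider the gauge invariant three-form

$$\hat H=\tfrac16H_{\mu\nu\rho}DX^\mu DX^\nu DX^\rho+{\cal F}^au_a(DX).\tag{12}$$

With target forms evaluated on $DX$, its derivative is

$$d\hat H={\cal F}^r(\iota_rH+du_r)+{\cal F}^0d\varphi+{\cal F}^a{\cal F}^su_a(k_s)=0 .$$

If $H=d\beta$ locally, the standard potential [10] for $\hat H$ is

$$\hat\beta=X^*\beta+A^ru_r(dX)+\tfrac12A^rA^su_r(k_s)+\omega\,\varphi(dX).\tag{13}$$

Let ${\cal D}$ and $\hat{\cal D}$ be the gauge covariant derivatives on target vectors built from $\nabla^g$ and $\hat\nabla$. By (1) and (4), $\lambda^a\hat{\cal D}Y_a=\gamma_\lambda\hat{\cal D}\psi$. Define the invariant two-form

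$$\begin{aligned}
\Omega&=e^+e^-L-e^-g(Y,\nabla_-X)+\tfrac1{12}e^+H(Y_b,Y_b,Y),\\
L&=g(\nabla_+X,\nabla_-X)-g(\psi,\hat{\cal D}_-\psi)-\Sigma^a\varphi(Y_a).
\end{aligned}\tag{14}$$

We show that the closed form $\Theta=\hat H+d\Omega$ vanishes, one component at a time.

*The $\lambda^3$ component.* Here we need

$$\tfrac16H(Y,Y,Y)=\tfrac1{12}(\lambda\cdot\lambda)\,H(Y_b,Y_b,Y).\tag{15}$$

Take the complex null vector $\lambda=(i,n)$, with $n$ a real unit vector. Then $\gamma_\lambda=i+I_n$ maps into the $+i$ eigenbundle of $I_n$. This bundle is parallel and integrable, so the torsion of two of its sections lies in it again. It is also isotropic. Hence $H(Y,Y,Y)=0$ for these $\lambda$.

The complex multiples of these vectors are Zariski dense in the irreducible quadric $\lambda\cdot\lambda=0$. So $\frac16H(Y,Y,Y)=(\lambda\cdot\lambda)N$ with $N$ linear in $\lambda$. Applying the Laplacian in $\lambda$ gives $H(Y_b,Y_b,Y)=12N$, which is (15).

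*The $e^-\lambda^2$ component.* The $\lambda^2$ and $e^-\lambda$ parts of the identity ${\cal D}(DX)={\cal F}^rk_r$ are

$${\cal D}_QY=(\lambda\cdot\lambda)\nabla_+X,\qquad {\cal D}_Q\nabla_-X={\cal D}_-Y+(q_r\lambda\cdot\Sigma)k_r ,\tag{16}$$

where ${\cal D}_Q=\lambda^a{\cal D}_a$. They give

$$Q\,g(Y,\nabla_-X)=(\lambda\cdot\lambda)g(\nabla_+X,\nabla_-X)-g(Y,{\cal D}_-Y)+(q_r\lambda\cdot\Sigma)k_r^\flat(Y).$$

The definition of $\hat\nabla$ and (2) give

$$g(Y,{\cal D}_-Y)-\tfrac12H(\nabla_-X,Y,Y)=g(Y,\hat{\cal D}_-Y)=(\lambda\cdot\lambda)g(\psi,\hat{\cal D}_-\psi).$$

The coefficient of $e^-$ in this component of $\Theta$ is therefore

$$\begin{aligned}
&\tfrac12H(\nabla_-X,Y,Y)-(q_a\lambda\cdot\Sigma)u_a(Y)+Q\,g(Y,\nabla_-X)-(\lambda\cdot\lambda)L\\
&\qquad=(\lambda\cdot\lambda)\Sigma^a\varphi(Y_a)-(q_a\lambda\cdot\Sigma)\,v_a(\gamma_\lambda\psi).
\end{aligned}\tag{17}$$

This vanishes by (11) and (6).

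*The remaining components.* We now have $\Theta=e^+\Theta_2+e^+e^-\Theta_1$, where $\Theta_j$ has degree $j$ in $\lambda$. The $\lambda^4$ part of $d\Theta=0$ is $(\lambda\cdot\lambda)\Theta_2=0$, so $\Theta_2=0$. The $e^-\lambda^3$ part is then $(\lambda\cdot\lambda)\Theta_1=0$. Hence $\Theta=0$.

It follows that $\hat\beta+\Omega$ is a closed super two-form. Its integral over the world sheet is invariant under superdiffeomorphisms [11], and so under local supersymmetry. Written out, it is

$$\boxed{\begin{aligned}
S=\int\Big\{&e^+e^-\big[g(\nabla_+X,\nabla_-X)-g(\psi,\hat{\cal D}_-\psi)-\Sigma^a\varphi(Y_a)\big]\\
&-e^-\chi^ag(Y_a,\nabla_-X)+\tfrac1{12}e^+\chi^aH(Y_b,Y_b,Y_a)+\hat\beta\Big\}.
\end{aligned}}\tag{18}$$

It is Lorentz and SU(2) invariant because $\Omega$ and $d\hat\beta$ are. In the flat limit it becomes

$$S_{\rm rigid}=\int d^2\sigma\,\big[g(\partial_+X,\partial_-X)-g(\psi,\hat\nabla_-\psi)\big]+\int X^*\beta .$$

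This proves sufficiency. With the fermions set to zero, the action is

$$S_0=\int\Big\{e^+e^-g(D_+X,D_-X)+\hat\beta\Big\}.\tag{19}$$

When $\varphi=d\Phi$, the last term of (13) integrates to the dilaton coupling $\int e^+e^-\Phi{\cal R}$.

## (V.) Necessity of the Criterion: Component Results

Now let $S$ be any coupling. We do not assume that it comes from a superspace expression.

Assign dimension $0$ to $X$ and $e^\pm_m$, dimension $\frac12$ to $\psi$ and $\chi_m$, and dimension $1$ to $A_m$ and $\partial_m$. The transformation laws are homogeneous, so the dimension-two part of the Lagrangian is a coupling by itself. We keep only this part and call its bosonic truncation $S_0$.

*The SU(2) terms.* On a flat world sheet, Lorentz invariance and integration by parts bring $S_0$ to the form

$$\int X^*\beta+\int d^2\sigma\,\big[g(D_+X,D_-X)+A_+^ru_r(\partial_-X)-A_-^ru'_r(\partial_+X)+m_{rs}A_+^rA_-^s\big].$$

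Here $u_r,u_r'$ are unknown one-forms and $m_{rs}$ are unknown functions on $M$. Following [10], vary with $\delta X=-\alpha^rk_r$ and $\delta A^r=d\alpha^r+2\epsilon_{rst}A^s\alpha^t$.

- The terms without $A$ give $H(k_r,\partial_+X,\partial_-X)+\partial_+[u_r(\partial_-X)]-\partial_-[u'_r(\partial_+X)]=0$. Hence $u'_r=u_r$ and (10b) holds.
- The terms $A_+\partial_-\alpha$ and $A_-\partial_+\alpha$ give $m_{rs}=u_r(k_s)=-m_{sr}$. This is (10c).
- The terms $A\,\alpha\,\partial X$ say that $u_r$ is a triplet.

*The curvature term.* Subtract from $S_0$ the expression (19), with these $u_r$ and with the term $\omega\varphi$ omitted. The $X$ field equation of the remainder is covariant, has dimension two and vanishes on a flat world sheet. In normal coordinates and frames it can depend on the geometry only linearly, through ${\cal R}$. It therefore equals ${\cal R}\varphi_\mu(X)$ for some one-form $\varphi$. Gauge covariance makes $\varphi$ invariant, and the symmetry of second variations gives $d\varphi=0$.

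After subtracting $\int\omega\varphi(dX)$ as well, we are left with a functional whose variations do not depend on $X$. Its $A$ variation vanishes, since $e^\pm$ and $A$ form no tensor of dimension one. Its stress tensor is a constant times ${\cal R}$ times the world sheet metric, and conservation forces the constant to vanish. Thus $S_0$ has the form (19). So far $u_r$ and $\varphi$ are unrelated.

*Supersymmetry.* Fix a world sheet point $p$ and a point $x\in M$. Choose the bosonic configuration

$$X\equiv x,\qquad A^r=A_-^re^-,\qquad A^r_-(p)=0,$$

with the zweibein flat to first order at $p$. The four numbers $F^a(p)$ remain arbitrary. Write the $X$ variation of (19) as $\int e^+e^-E(\delta X)$. At $p$, the kinetic term contributes $-F^rk_r^\flat$ to $E$, and $\hat\beta$ contributes $F^au_a$. Therefore

$$E(p)=F^av_a .\tag{20}$$

Consider the part of the supersymmetry variation of $S$ that is linear in $\psi$ at $\chi=0$. The variations of $e^\pm$ and $A$ vanish at $\chi=0$. The bosonic part of $\delta\psi$ also vanishes, because $D_+X\equiv0$ in this configuration. Only $\delta X=\gamma_\varepsilon\psi$ and $\delta\chi=-D\varepsilon$ contribute.

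The second of these acts on the $\psi\chi$ terms of $S$. By dimension counting, those terms contain at most one derivative, which can be moved onto $\chi$. The coefficient of $\psi\,\partial\chi$ then depends only on $X$ and $e^\pm$. Since $\psi$ is arbitrary, invariance requires

$$E\circ\gamma_\varepsilon={\cal G}(D\varepsilon),$$

where ${\cal G}$ is a first-order operator whose leading coefficients at $p$ depend only on $x$.

Take $\varepsilon(p)$ arbitrary, and choose $D_m\varepsilon=D_{(m}D_{n)}\varepsilon=0$ at $p$. At that point $\partial_m(D_n\varepsilon)=\frac12[D_m,D_n]\varepsilon$, which is proportional to $F^aq_a\varepsilon$. So there is a linear map $\xi:\mathbb H\to T_x^*M$, independent of $F^a$, with

$$F^a\,v_a\circ\gamma_\varepsilon=\xi(F^aq_a\varepsilon).\tag{21}$$

The coefficient of $F^0$ gives $\xi(\varepsilon)=\varphi\circ\gamma_\varepsilon$. The coefficients of $F^r$ then give (11). This proves (9) and (10a), and completes the proof of the criterion.

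## (VI.) Solutions of the Criterion

From now on $g$ is positive definite. Contract (10c) with $n^rn^s$, use (9) and (10a), and write $k_n=n^rk_r$. The result is

$$g(k_n,k_n)=-\varphi(I_n\Pi k_n).\tag{22}$$

Thus $k_n$ must vanish wherever its $T_L$ component vanishes.

### The minimal multiplets

Let $M$ be a connected invariant open subset of a product of the spaces in Table I. We allow any invariant $g$ and $H$ satisfying the conditions of section II.

If only SM-I and SM-IV are present, then $\Pi=0$, and (22) forces $k_r=0$. This settles the case left open in [3].

*No model built from one or more SM-IV multiplets and any number of SM-I multiplets can be coupled, whatever its metric and torsion.*

For a single multiplet, the rigid conditions give [12]

$$g=h\,|dX|^2,\qquad H=\mp*dh,\tag{23}$$

with $h$ harmonic. The Hodge star is the flat one, with orientation $dx^0dx^1dx^2dx^3$, and the upper sign holds for $T_L$. The four cases are as follows.

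| Multiplet | Invariant harmonic $h$ admitting a coupling | $\varphi$ |
|---|---|---|
| SM-I | all | $0$ |
| SM-II | all, if $M$ is simply connected | eq. (24) |
| SM-III | constants only | $\frac12h\,d\lvert X\rvert^2$ |
| SM-IV | none | none |

**Table II**

The SM-I entry is immediate from (10).

For SM-II, write $X=x^0+x^rq_r$ with $x^r=\rho\,n^r$. An invariant function $h(x^0,\rho)$ is harmonic exactly when $\rho h$ is harmonic in the $(x^0,\rho)$ plane. On simply connected $M$ there is then a smooth invariant function $w$ with

$$dw=\partial_\rho(\rho h)\,dx^0-\rho\,\partial_0h\,d\rho .$$

Using $k_r^\flat=2h\,\epsilon_{rst}x^sdx^t$ in (9), we take

$$\varphi=-2w\,dx^0+2h\,x^rdx^r,\qquad u_r=2w\,dx^r+2h\,x^rdx^0 .\tag{24}$$

Differentiation gives $d\varphi=0$ and

$$du_r=2\rho^2(\partial_\rho h\,dx^0-\partial_0h\,d\rho)\wedge dn^r=-\iota_rH .$$

Also $u_r(k_s)=4w\,\epsilon_{rst}x^t$ is antisymmetric. So (10) holds.

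For SM-III and SM-IV, invariance gives $h=c+\ell/|X|^2$. Put $dX\,X^{-1}=d\tau+\theta^rq_r$, so that

$$\theta^r(k_s)=\delta^r_s,\qquad d\theta^r=\epsilon_{rst}\theta^s\theta^t,\qquad k_r^\flat=(c|X|^2+\ell)\theta^r,\qquad \iota_rH=\pm\ell\,d\theta^r .$$

For SM-III, the upper sign applies. The form $\varphi$ must be $P(\tau)d\tau$, and $d\tau\circ I_r=-\theta^r$. Condition (10b) becomes $d[(c|X|^2+2\ell-P)\theta^r]=0$, so

$$P=c|X|^2+2\ell,\qquad u_r=-\ell\,\theta^r .\tag{25}$$

Condition (10c) then requires $\ell=0$. This completes Table II.

For SM-IV, the lower sign applies and $\varphi=0$. Condition (10b) becomes $d(c|X|^2\theta^r)=0$, so

$$c=0,\qquad u_r=+\ell\,\theta^r .\tag{26}$$

The forms (25) and (26) violate (10c) with opposite signs. The two violations can cancel.

*A model of two minimal multiplets $(X,Z)$, where $Z$ is an SM-IV multiplet, can be coupled if and only if $X$ is an SM-III multiplet and, for constants $c$ and $\ell>0$,*

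$$g=\Big(c+\frac{\ell}{|X|^2}\Big)|dX|^2+\frac{\ell}{|Z|^2}|dZ|^2,\qquad H=2\ell\,(\theta^1\theta^2\theta^3-\tilde\theta^1\tilde\theta^2\tilde\theta^3).\tag{27}$$

Here $\tilde\theta^r$ is built from $Z$ as $\theta^r$ is from $X$.

To prove this, note that partners of type SM-I and SM-IV have already been excluded. For an SM-II partner, take $n$ parallel to ${\rm Im}\,X$ at a point with $Z\ne0$. Then $\Pi k_n=0$ while $k_n\neq0$, contradicting (22).

For an SM-III partner, $T_L$ and $T_R$ are both integrable and $\hat\nabla$-parallel. The torsion of two vectors in either bundle stays in that bundle, so $H$ has no mixed components. The splitting is then $\nabla^g$-parallel, and the target is locally a product. (The analogous splitting for (4,4) multiplets was found in [13].)

Being closed and zero on $T_R$, the form $\varphi$ depends locally on $X$ alone. So (10b) separates into (25) for $X$ and (26) for $Z$, the latter with its own constant $\tilde\ell$. Finally,

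$$u_r(k_s)=(\tilde\ell-\ell)\,\delta_{rs},$$

and (10c) holds exactly when $\tilde\ell=\ell$. This proves both directions.

The bosonic part of the resulting action is

$$\begin{aligned}
S_0=&\int e^+e^-\Big[\Big(c+\frac{\ell}{|X|^2}\Big)D_+X\cdot D_-X+\frac{\ell}{|Z|^2}D_+Z\cdot D_-Z+\Big(\frac c2|X|^2+2\ell\log|X|\Big){\cal R}\Big]\\
&+\int\big[\beta+\ell A^r(\tilde\theta^r-\theta^r)\big].
\end{aligned}\tag{28}$$

Its supersymmetric completion is (18). For $c>0$ the target is the five-brane geometry [12] times $S^3\times\mathbb R$, with matched Wess–Zumino coefficients.

### Targets without torsion

*For $H=0$, a coupling exists if and only if every $k_r$ lies in $T_L$ and there is a vector field $\zeta$ with $\nabla^g\zeta=\Pi$.*

Locally, the target is then a hyperkähler cone [14] times a hyperkähler manifold on which SU(2) acts trivially.

For the proof, put $K_r=\nabla^gk_r$. Since ${\cal L}_rI_s=[I_s,K_r]$, eq. (4) gives

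$$K_r=I_r\Pi+C_r,$$

where $C_r$ is antisymmetric and commutes with all the $I_s$. Write $\varphi=f^\flat$ and $B=\nabla^gf$. Closure of $\varphi$ makes $B$ symmetric, and (10a) then gives $B=\Pi B\Pi$. Condition (10b) reads

$$I_rB+BI_r=2K_r .\tag{29}$$

On $T_R$ this says $K_r=0$. Hence $[k_r,k_s]=K_sk_r-K_rk_s$ lies in $T_L$, and so does every $k_t$.

On $T_L$, a matrix anticommuting with $I_1$ and $I_2$ commutes with $I_3$. Thus (29) has at most one solution there, and substitution shows that it is

$$B=\Pi-I_sC_s=-2\Pi-I_sK_s .\tag{30}$$

It follows that $\zeta=-\frac12(f+I_sk_s)$ obeys $\nabla^g\zeta=\Pi$.

Conversely, given $\zeta$, project it to $T_L$, average it over SU(2), and set $f=-2\zeta-I_sk_s$. Then $B$ is given by (30) and is symmetric. So $\varphi$ is closed and invariant, and (10a) and (10b) hold. Because $du_r=0$,

$$d(u_r(k_s))={\cal L}_su_r=-2\epsilon_{srt}u_t .$$

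Hence $u_t=dW_t$ for the triplet $W_t=-\frac14\epsilon_{srt}u_r(k_s)$. Then $u_r(k_s)=k_sW_r=-2\epsilon_{srt}W_t$ is antisymmetric, which is (10c). This completes the proof.

The non-minimal bosonic terms of these models are $\Phi{\cal R}+W_rF^r$.

When $M$ has dimension four and $TM=T_L$, the curvature annihilates $\zeta$ and $I_r\zeta$, so $M$ is flat. Therefore the Taub–NUT and Atiyah–Hitchin models cannot be coupled with their rotational SU(2), even locally on the target.

The result also classifies free multiplets in arbitrary SU(2) representations. The $T_R$ scalars must be singlets, and the $T_L$ scalars are unrestricted. On $T_L$ the $C_r$ generate a flavor SU(2), and a block of flavor spin $j$ contains scalars of spins $j\pm\frac12$. The Casimir relation $K_sK_s=-3+2I_sC_s+C_sC_s$ turns (30) into $B=\pm(2j+1)$. Thus

$$\Phi=\sum_j\big(j+\tfrac12\big)\Big(|X_{j+1/2}|^2-|X_{j-1/2}|^2\Big),\tag{31}$$

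with the sum running over flavor blocks.

For $j=0$ this gives $\Phi=\frac12|X|^2$ and $W_r=0$. For $j=\frac12$ it gives $\Phi=x^rx^r-(x^0)^2$ and $W_r=2x^0x^r$. These have the form of the SM-III and SM-II terms in eqs. (29) and (28) of [3], and they reproduce the relative factor of two between the two curvature couplings.

### The singlet rule

*Suppose a coupling exists. Then $k_r=0$, $T_L=0$ and $\varphi=0$ under either of the following hypotheses:*

1. *The bosonic action is Weyl invariant, where $X$ is allowed to shift along a vector field under Weyl transformations.*
2. *$M$ is compact with first Betti number zero.*

*Conversely, every target with $k_r=0$ has a Weyl invariant coupling.*

For the first hypothesis, set $A=0$ and $e^\pm=e^{\kappa}d\sigma^\pm$. With $\varphi=d\Phi$ locally, the curvature term becomes $-\int d^2\sigma\,\Phi\,\partial_+\partial_-\kappa$. Vary with $\delta\kappa=\eta$ and $\delta X=\eta V(X)$. The coefficients of $\eta\,\partial_+\partial_-X$ and $\eta\,\partial_+\partial_-\kappa$ give

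$$2V^\flat+\varphi=0,\qquad \varphi(V)=0 .$$

Positivity gives $\varphi=0$. Then (22) gives $k_r=0$, and (4) gives $\Pi=0$.

For the second hypothesis, $\varphi=d\Phi$ globally. At a maximum of $\Phi$, eq. (22) gives $k_r=0$. At a common zero of $\varphi$ and the $k_r$, the torsion and the derivatives of $I_r$ drop out of (4) and (10b). So (29) and (30) hold there for the Hessian $B$ of $\Phi$. Each product $I_sC_s$ is traceless, as conjugation by another $I_t$ reverses its sign. Hence ${\rm tr}\,B=\dim T_L$. At a maximum this forces $T_L=0$. Then (10a) gives $\varphi=0$, and (22) gives $k_r=0$.

For the converse, $k_r=0$ allows $\varphi=u_r=0$. The action (18) is then invariant when $e^\pm$, $\chi$ and $\psi$ are rescaled with weights $1$, $\frac12$ and $-\frac12$. The spin connection and the derivative of the Weyl parameter both drop out because $g(\psi,\psi)=0$. This case recovers the known conformal coupling of hyperkähler targets with torsion [4,5].

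## (VII.) Discussion

Local supersymmetry distinguishes the four minimal multiplets by the interactions it permits. SM-I accepts every rigid σ-model interaction, and SM-II accepts every invariant one on a simply connected target. SM-III by itself must be free. SM-IV by itself has local transformation laws but no action.

The couplings found in [3] are three free solutions of (10). The singlet rule proposed there holds for every positive (4,0) target. The Betti number hypothesis in its compact version cannot be dropped. For $c=0$, the model (27) descends to $(S^3\times S^1)^2$, where $\varphi=2\ell\,d\tau$ is closed but not exact.

These statements are classical. They concern the supergravity multiplet (5) and the off-shell transformation laws that follow from (8). They do not address other supergravity multiplets, or the quaternionic Kähler targets of [4,5], which in general have no rigid (4,0) supersymmetry. We have also not included minus-spinor multiplets or potentials. Since (10c) has the form of an SU(2) anomaly condition, it would be interesting to learn how the chiral fermions modify the matching of coefficients in (27).

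## Appendix: Component Formulae

The gravitino $\chi$ is the restriction of $\lambda$ to the world sheet. The following equations express everything in (18) in terms of the independent fields.

- **Spin connection and gravitino field strength:**
$$de^++2\omega e^+=-\chi\cdot\chi,\qquad de^--2\omega e^-=0,\qquad D\chi=e^+e^-\Sigma .$$

- **Supercovariant derivatives:**
$$dX+A^rk_r=\gamma_\chi\psi+e^+\nabla_+X+e^-\nabla_-X,$$
$$d\psi+\hat\Gamma(DX)\psi-\omega\psi+A^r(\partial k_r-I_r)\psi=\chi^a\hat{\cal D}_a\psi+e^+\hat{\cal D}_+\psi+e^-\hat{\cal D}_-\psi .$$
Here $\hat\Gamma$ is the connection form of $\hat\nabla$, and $(\partial k_r)^\mu{}_\nu=\partial_\nu k_r^\mu$. By (16), $\hat{\cal D}_a\psi$ is fixed by
$$(\gamma_\lambda\,\lambda^a\hat{\cal D}_a\psi)^\mu=(\lambda\cdot\lambda)\nabla_+X^\mu+\tfrac12H_{\nu\rho}{}^\mu Y^\nu Y^\rho .$$

- **Supersymmetry variations.** These are covariant Lie derivatives along $\varepsilon^a\nabla_a$. With commuting $\varepsilon$ and odd $\delta$,
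$$\delta e^+=-2\varepsilon\cdot\chi,\qquad\delta e^-=0,\qquad\delta\chi=-D\varepsilon,\qquad\delta A^r=-e^-(q_r\varepsilon\cdot\Sigma),$$
$$\delta X=\gamma_\varepsilon\psi,\qquad\delta\psi=\varepsilon^a\hat{\cal D}_a\psi-\hat\Gamma(\delta X)\psi .$$
In particular, $\delta\psi=\gamma_\varepsilon^TD_+X$ up to fermion bilinears.
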